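\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rhcg}{\Theta^3_\mathbb{Q}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fs}{\mathfrak{s}}

\title[Sums of spherical 3-manifolds bounding rational homology balls]{Connected sums of spherical 3-manifolds bounding rational homology balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

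\begin{abstract}
We classify the connected sums of spherical 3-manifolds that bound smooth rational homology 4-balls. Equivalently, we find all relations among spherical 3-manifolds in the rational homology cobordism group. We also show that lens spaces generate a direct summand of this group, and that the order of the first homology of any torsion element is a sum of two squares. The proofs use a factorization theorem for Heegaard Floer correction terms and, for one exceptional pair of manifolds, instanton Floer theory.
\end{abstract}

\maketitle

\section{Introduction}
All manifolds below are smooth, compact and oriented. A \emph{rational homology 3-sphere} or \emph{4-ball} is a manifold with the rational homology of $S^3$ or $B^4$. Casson asked which rational homology 3-spheres bound rational homology 4-balls \cite[Problem 4.5]{Kir}. Those that do form the identity class of the \emph{rational homology cobordism group} $\rhcg$, whose operation is connected sum. The question bears on knot concordance, since the double branched cover $\Sigma(K)$ of a slice knot $K$ bounds such a ball \cite{CG}.

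Lisca answered the question for lens spaces and for their connected sums \cite{Lis1,Lis2}. Building on his work, Aceto, Celoria and Park described the subgroup $\cL\subset\rhcg$ generated by lens spaces, and gave obstructions to lying in it \cite{ACP}. Choe and Park \cite{CP}, using results of Lecuona \cite{Lec}, determined which spherical 3-manifolds bound rational homology balls, and the order of each one in $\rhcg$. See \cite{AG,AGLL} for surgeries on torus knots, \cite{EOT} for symplectic fillings, and \cite{KL,GL} for linear independence results under assumptions on $H_1$. To our knowledge, the relations between different spherical manifolds have not been determined outside $\cL$.

In this article we answer Casson's question for all connected sums of spherical manifolds. By geometrization, these are exactly the rational homology 3-spheres that carry metrics of positive scalar curvature. We use the notation of \cite{CP}, recalled in Section \ref{sec:notation}, and put
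\[
\cE=\{T_m,\ O_m\mid \gcd(m,6)=1\}\cup\{I_m\mid \gcd(m,30)=1,\ m\neq49\}.
\]
Up to orientation, a spherical manifold is a lens space, a prism manifold $D(p,q)$, a manifold $T_{3n}$ with $n$ odd, the manifold $I_{49}$, or a member of $\cE$. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $Y$ be a connected sum of spherical 3-manifolds with arbitrary orientations. Form a connected sum of lens spaces $L_Y$ by deleting the summands $\pm E$ with $E\in\cE\cup\{I_{49}\}$, replacing each $\pm D(p,q)$ by $\mp L(p-q,q)$, and replacing each $\pm T_{3n}$ by $\mp L(n,2)$. Then $Y$ bounds a smooth rational homology 4-ball if and only if
\begin{itemize}
\item for each $E\in\cE$, the summands $E$ and $-E$ occur equally often in $Y$, and
\item $L_Y$ bounds a smooth rational homology 4-ball.
\end{itemize}
\end{theorem}

The second condition is decided by Lisca's list \cite[Theorem 1.1]{Lis2}, so the classification is complete. The two main theorems of \cite{CP} are the case in which all summands of $Y$ are equal. We prove Theorem \ref{thm:main} in the following stronger form, where $\cS\subset\rhcg$ is the subgroup generated by spherical manifolds.

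\begin{theorem}\label{thm:group}
The members of $\cE$ have infinite order, and
\[
\cS=\cL\oplus\bigoplus_{E\in\cE}\Z\cdot[E].
\]
Moreover, $\cL$ is a direct summand of $\rhcg$, and so is the subgroup generated by all spherical manifolds other than $\pm O_1$ and $\pm I_1$.
\end{theorem}

We outline the proof. If $Y$ bounds a rational homology ball, then its Heegaard Floer correction terms vanish on a coset of a metabolizer of the linking form. This obstruction is hard to apply to long connected sums, which have many metabolizers. Earlier methods extract information that does not depend on the metabolizer \cite{JN,GRS,KL}. We instead regard the correction terms of $Y$ as a single function and form a Witt group of such functions. Every class in this group factors uniquely into \emph{primes}, which gives the following result for arbitrary rational homology spheres.

\begin{theorem}\label{thm:witt}
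There is a homomorphism from $\rhcg$ to a direct sum of $\Q$ and copies of $\Z$ and $\Z/2$, whose kernel consists exactly of the classes of manifolds whose correction terms vanish on a coset of a metabolizer. If $Y$ has finite order in $\rhcg$, then $Y\#Y$ lies in this kernel, and $|H_1(Y;\Z)|$ is a sum of two squares.
\end{theorem}

The last assertion means that $Y$ has infinite order whenever a prime $p\equiv3\pmod4$ divides $|H_1(Y;\Z)|$ to an odd power. When the $p$-primary part of $H_1$ is cyclic, this is due to Golla and Larson \cite{GL}, following a theorem of Livingston and Naik on knots \cite{LN}.

Factorization reduces Theorem \ref{thm:group} to questions about one manifold at a time. We show that the reduced lens spaces of \cite{ACP} and the members of $\cE\setminus\{I_1\}$ give distinct primes. This excludes every new relation except the multiples of $2[O_1]=[I_1]$. The correction term obstruction does vanish for $O_1\#O_1\#-I_1$, and we treat this case with Daemi's instanton invariant \cite{Dae}. Table \ref{tab} summarizes the outcome.

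\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{clll}
Type & Manifolds & Class in $\cS$ & Treated in\\ \hline
$\mathbf C$ & $L(p,q)$ & in $\cL$ & \cite{Lis2,ACP}, Section \ref{sec:lens}\\ \hline
$\mathbf D$ & $D(p,q)$ & $-[L(p-q,q)]$ & \cite{Lec,CP}\\ \hline
$\mathbf T$ & $T_{3n}$ & $-[L(n,2)]$ & \cite{Lec,CP}\\
 & $T_m$, $3\nmid m$ & free generator & Section \ref{sec:TOI}\\ \hline
$\mathbf O$ & $O_m$, $m\ne1$ & free generator & Section \ref{sec:TOI}\\
 & $O_1$ & free generator & Sections \ref{sec:TOI}, \ref{sec:instanton}\\ \hline
$\mathbf I$ & $I_m$, $m\neq1,49$ & free generator & Section \ref{sec:TOI}\\
 & $I_1$ & free generator & Section \ref{sec:instanton}\\
 & $I_{49}$ & $0$ & \cite{CP}\\ \hline
\end{tabular}
\medskip
\caption{Spherical manifolds in $\rhcg$.}\label{tab}
\end{table}

These results have consequences for the smooth knot concordance group $\mathcal C$.

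\begin{corollary}\label{cor:slice}
Let $K$ be a connected sum of 2-bridge knots and Montesinos knots with spherical double branched covers. Then $K$ is slice if and only if $\Sigma(K)$ bounds a rational homology ball.
\end{corollary}

\begin{corollary}\label{cor:summand}
The subgroup generated by 2-bridge knots is a direct summand of $\mathcal C$. The determinant of any knot of finite order in $\mathcal C$ is a sum of two squares.
\end{corollary}

\subsection*{Organization}
Section \ref{sec:prelim} collects background on spherical manifolds and their correction terms. In Section \ref{sec:witt} we construct the Witt group and prove Theorem \ref{thm:witt}. Sections \ref{sec:lens} and \ref{sec:TOI} identify the primes given by spherical manifolds. The last section treats $O_1$ and $I_1$ and proves the remaining statements.

\section{Spherical manifolds and their correction terms}\label{sec:prelim}

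\subsection{Notation and known relations}\label{sec:notation}
We write $L(p,q)$ for $(p/q)$-surgery on the unknot. Any other spherical manifold is Seifert fibered over $S^2$ with multiplicities $(2,2,*)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. Accordingly it is of type $\mathbf D$, $\mathbf T$, $\mathbf O$ or $\mathbf I$. We orient it as the boundary of its canonical negative definite plumbing.

The plumbing graph of $D(p,q)$ is the linear graph of the continued fraction of $p/q$, with two $(-2)$-vertices attached to its first vertex. A manifold of one of the last three types is determined by its type and the order of $H_1$. These manifolds are $T_m$ with $m$ odd, $O_m$ with $\gcd(m,6)=1$, and $I_m$ with $\gcd(m,30)=1$, and their first homology groups have orders $3m$, $2m$ and $m$. The group $\pi_1(O_1)$ has order $48$, and $I_1$ is the Poincar\'e sphere, the boundary of the negative definite $E_8$ plumbing.

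\begin{proposition}[{\cite{Lec}, \cite[Sections 4 and 5]{CP}}]\label{prop:known}
In $\rhcg$ we have $[D(p,q)]=-[L(p-q,q)]$, $[T_{3n}]=-[L(n,2)]$ and $[I_{49}]=0$.
\end{proposition}

Each manifold of type $\mathbf T$, $\mathbf O$ or $\mathbf I$ is, up to orientation, a surgery on the right-handed trefoil $T_{2,3}$; see \cite{Mos} and \cite[Section 2.3]{CP}. Thus for $E\in\cE\setminus\{I_1\}$ we have
\begin{equation}\label{eq:surgery}
E\cong\pm S^3_{p/q}(T_{2,3}),\qquad p=6q+\epsilon\alpha=gm,\qquad p>q>0.
\end{equation}
Here $\epsilon=\pm1$, and $(\alpha,g)$ is $(3,3)$, $(4,2)$ or $(5,1)$ for $E=T_m$, $O_m$ or $I_m$ respectively. Note that $g=\gcd(6,p)$, and that $p$ determines $E$ within $\cE$.

\subsection{Correction terms}
For a rational homology 3-sphere $Y$, Ozsv\'ath and Szab\'o \cite{OS} define a function $d(Y,\cdot)\colon\mathrm{Spin}^c(Y)\to\Q$. It is additive under connected sum and changes sign with the orientation. We need three further properties from \cite[Theorems 1.2 and 9.6, Proposition 9.9]{OS}. Let $\partial X=Y$, and let $\fs$ be a spin$^c$ structure on $X$.
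\begin{itemize}
\item[(a)] $d(Y,\fs|_Y)\equiv(c_1(\fs)^2-\sigma(X))/4\pmod{2\Z}$.
\item[(b)] If $X$ is simply connected and negative definite, then $c_1(\fs)^2+b_2(X)\le4d(Y,\fs|_Y)$.
\item[(c)] If $X$ is a rational homology ball, then $d(Y,\fs|_Y)=0$.
\end{itemize}
In case (c), the spin$^c$ structures on $Y$ that extend over $X$ form a coset of a subgroup of $H^2(Y;\Z)$ of order $|H^2(Y;\Z)|^{1/2}$ \cite{CG}.

\subsection{Correction terms of surgeries}
Let $p>q>0$ be coprime. We use the standard affine identification of the spin$^c$ structures on a $(p/q)$-surgery with $\Z/p$, and write
\[
\ell_{p,q}(i)=d(L(p,q),i),\qquad t_{p,q}(i)=d(S^3_{p/q}(T_{2,3}),i).
\]
By \cite[Proposition 4.8]{OS}, with $r$ the residue of $p$ modulo $q$ and $\ell_{1,0}=0$,
\begin{equation}\label{eq:recursion}
\ell_{p,q}(i)=\frac{(2i+1-p-q)^2}{4pq}-\frac14-\ell_{q,r}(i)\qquad(0\le i<p+q).
\end{equation}
By \cite[Proposition 1.6]{NW},
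\begin{equation}\label{eq:NW}
t_{p,q}(i)=\begin{cases}\ell_{p,q}(i)-2,&0\le i<q,\\ \ell_{p,q}(i),&q\le i<p.\end{cases}
\end{equation}
Applying \eqref{eq:recursion} to $i$ and $i+q$ gives the known formula (compare \cite{LL})
\begin{equation}\label{eq:step}
\ell_{p,q}(i+q)-\ell_{p,q}(i)=\frac{2i+1-p}{p}\qquad(0\le i<p).
\end{equation}
The function $\ell_{p,q}(q-1-i)$ also satisfies \eqref{eq:step} and has the same mean. Hence $\ell_{p,q}$ and $t_{p,q}$ are invariant under $i\mapsto q-1-i$.

For $f\colon\Z/p\to\Q$ and a $p$-th root of unity $\zeta\ne1$, put $\hat f(\zeta)=\sum_if(i)\zeta^i$. Transforming \eqref{eq:step} and then \eqref{eq:NW}, we get
\begin{equation}\label{eq:fourier}
\hat\ell_{p,q}(\zeta)=\frac{2}{(\zeta-1)(\zeta^{-q}-1)},\qquad
\hat t_{p,q}(\zeta)=(\zeta^q-1+\zeta^{-q})\,\hat\ell_{p,q}(\zeta).
\end{equation}
Up to normalization these are Reidemeister torsions. We compare them by the independence lemma of Franz; see \cite[Chapter V]{Coh}.

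\begin{lemma}[Franz]\label{lem:franz}
Let $a_1,\dots,a_r,b_1,\dots,b_r$ be units modulo $m\geq2$. Suppose that $\prod|\zeta^{a_i}-1|=\prod|\zeta^{b_i}-1|$ for every $m$-th root of unity $\zeta\neq1$. Then, after reordering, $a_i\equiv\pm b_i\pmod m$ for all $i$.
\end{lemma}

\section{An obstruction for arbitrary connected sums}\label{sec:witt}

\subsection{The Witt group of $d$-functions}
Let $H$ be a finite abelian group acting freely and transitively on a set $S$, and let $f\colon S\to\Q$. For $x\in H$ put $\Delta_xf(s)=f(s+x)-f(s)$. We call $A=(H,S,f)$ a \emph{$d$-function} if there is a nondegenerate symmetric bilinear form $\lambda\colon H\times H\to\Q/\Z$ such that
\begin{equation}\label{eq:quadratic}
\Delta_x\Delta_yf(s)\equiv2\lambda(x,y)\pmod{2\Z}\qquad\text{for all }x,y\in H,\ s\in S.
\end{equation}
The form $\lambda$ is determined by $f$, and $\perp$ always refers to it. For subgroups $K$ and $K'$ we have $|K||K^\perp|=|H|$, $K^{\perp\perp}=K$ and $(K\cap K')^\perp=K^\perp+K'^\perp$. By \eqref{eq:quadratic},
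\begin{equation}\label{eq:coset}
\text{if }\Delta_kf(s)\equiv\Delta_kf(s')\pmod{2\Z}\text{ for all }k\in K,\text{ then }s-s'\in K^\perp.
\end{equation}

An isomorphism of $d$-functions is an affine bijection preserving $f$. We put $-A=(H,S,-f)$ and
\[
A\oplus B=(H_A\oplus H_B,\ S_A\times S_B,\ (s,s')\mapsto f_A(s)+f_B(s')).
\]
A rational number $c$ is regarded as a $d$-function with $H=0$. We call $A$ and $B$ \emph{similar} if $A\cong B\oplus c$ for some $c$.

A rational homology 3-sphere gives a $d$-function
\[
\bd(Y)=(H^2(Y;\Z),\ \mathrm{Spin}^c(Y),\ d(Y,\cdot)).
\]
Indeed, write $Y=\partial X$ with $X$ a 2-handlebody, and let $\Lambda$ be its intersection lattice. Then $H^2(Y;\Z)=\Lambda^*/\Lambda$ and $\mathrm{Spin}^c(Y)=\mathrm{Char}(\Lambda)/2\Lambda$, where $x$ acts on a characteristic covector by $c\mapsto c+2x$. Property (a) gives \eqref{eq:quadratic} with $\lambda(x,y)=x\cdot y$ modulo $\Z$, which is the linking form up to sign.

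We call $A$ \emph{metabolic} if $f$ vanishes on a coset of a subgroup $M$ with $|M|^2=|H|$. In that case $M=M^\perp$ by \eqref{eq:quadratic}, that is, $M$ is a metabolizer.

More generally, a subgroup $K$ is \emph{neutral} if $K\subset K^\perp$ and there is a coset $S_K\subset S$ of $K^\perp$ on which $f$ is invariant under translation by $K$. This coset is unique by \eqref{eq:coset}, and
\[
A_K=(K^\perp/K,\ S_K/K,\ f)
\]
is again a $d$-function. We call $A$ \emph{anisotropic} if $0$ is its only neutral subgroup. A metabolizer $M$ as above is neutral, so the only anisotropic metabolic $d$-function is the constant $0$.

\begin{lemma}\label{lem:reduce}
Let $K$ be neutral. Then $A$ is metabolic if and only if $A_K$ is metabolic.
\end{lemma}
\begin{proof}
If $f$ vanishes on a coset of $M/K$ with $|M/K|^2=|K^\perp/K|$, then it vanishes on a coset of $M$, and $|M|^2=|H|$.

Conversely, let $f$ vanish on a coset $S_M$ of $M=M^\perp$. Take $s\in S_M$ and $s'\in S_K$. For $k\in M\cap K$ we have $\Delta_kf(s)=0=\Delta_kf(s')$. By \eqref{eq:coset}, $s-s'\in(M\cap K)^\perp=M+K^\perp$. Thus there is a point $s_0\in S_M\cap S_K$. The function $f$ vanishes on $s_0+M'$, where $M'=(M\cap K^\perp)+K$. Since $M'^\perp=(M+K)\cap K^\perp=M'$, we have $|M'/K|^2=|K^\perp/K|$.
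\end{proof}

Let $\cW$ be the monoid of isomorphism classes of $d$-functions, modulo the addition of metabolic ones. It is a group, because the function of $A\oplus-A$ vanishes on the diagonal.

If $B$ is metabolic with metabolizer $M$, then $(A\oplus B)_{0\oplus M}\cong A$. So Lemma \ref{lem:reduce} shows that \emph{$[A]=0$ if and only if $A$ is metabolic}. Applied to $K\oplus0$ in $A\oplus-A_K$, it also shows that $[A]=[A_K]$. Hence every class has an anisotropic representative. By property (c), $Y\mapsto[\bd(Y)]$ is a homomorphism $\rhcg\to\cW$.

\subsection{Factorization into primes}
A subgroup $N\subset H$ is a \emph{factor} of $A$ if $\Delta_x\Delta_yf=0$ identically for all $x\in N$ and $y\in N^\perp$. For example, $H_A$ is a factor of $A\oplus B$. The next lemma gives the converse. It relies on $f$ taking values in a torsion-free group, and has no analogue for linking forms.

\begin{lemma}\label{lem:factor}
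If $N$ is a factor of $A$, then $H=N\oplus N^\perp$, and $A$ is similar to $A|_N\oplus A|_{N^\perp}$. Here $A|_N=(N,s_0+N,f)$, whose similarity class does not depend on $s_0\in S$.
\end{lemma}
\begin{proof}
Let $x\in N\cap N^\perp$. Then $\Delta_x\Delta_xf=0$, so for each $s$ the sequence $f(s+nx)$ is an arithmetic progression. It is periodic, hence constant. So $\Delta_xf=0$, and $x=0$ by \eqref{eq:quadratic}. Counting gives $H=N\oplus N^\perp$. The rest follows from the identity
\[
f(s_0+x+y)=f(s_0+x)+f(s_0+y)-f(s_0)\qquad(x\in N,\ y\in N^\perp).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:factor-sum}
Let $N$ be a factor of $A_1\oplus\dots\oplus A_n$. Then $N=\bigoplus(N\cap H_i)$, and $N\cap H_i$ is a factor of $A_i$.
\end{lemma}
\begin{proof}
Let $x=(x_i)\in N$ and $y=(y_i)\in N^\perp$. Then $\sum_i\Delta_{x_i}\Delta_{y_i}f_i(s_i)=0$ for all $(s_i)$. Each term has mean zero. Averaging over all variables but one gives $\Delta_{x_i}\Delta_{y_i}f_i=0$ for each $i$. Thus $\lambda(x_i,y)=0$ for all $y\in N^\perp$, so $x_i\in N$. This proves the first claim. The complement of $N\cap H_i$ in $H_i$ then lies in $N^\perp$, which gives the second.
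\end{proof}

\begin{lemma}\label{lem:key}
Let $A$ and $B$ be anisotropic, and let $K$ be neutral in $A\oplus B$. Then $K$ projects isomorphically onto a factor $N$ of $A$ and onto a factor $N'$ of $B$, and $A|_N$ is similar to $-B|_{N'}$.
\end{lemma}
\begin{proof}
Put $K_0=K\cap H_A$. The annihilator in $H_A$ of the projection of $K^\perp$ is $K^{\perp\perp}\cap H_A=K_0$. So $K^\perp$ projects onto $K_0^\perp\subset H_A$, and $S_K$ projects onto a coset of $K_0^\perp$. On this coset $f_A$ is invariant under $K_0$. Hence $K_0$ is neutral in $A$, and $K_0=0$. In particular $S_K$ projects onto all of $S_A$. The same holds for $B$.

It follows that $K$ is the graph of an isomorphism $\phi\colon N\to N'$ between its two projections. Neutrality says that
\begin{equation}\label{eq:graph}
\Delta_xf_A(s)+\Delta_{\phi(x)}f_B(s')=0\qquad\text{for }x\in N,\ (s,s')\in S_K.
\end{equation}
If $y\in N^\perp\subset H_A$, then $(y,0)\in K^\perp$, so we may replace $s$ by $s+y$ in \eqref{eq:graph}. Subtracting gives $\Delta_y\Delta_xf_A(s)=0$. Since $s\in S_A$ is arbitrary, $N$ is a factor, and likewise $N'$ is a factor. For a fixed $(s,s')$, equation \eqref{eq:graph} says that $s+x\mapsto s'+\phi(x)$ is the required similarity.
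\end{proof}

We call a $d$-function \emph{prime} if $H\ne0$, it is anisotropic, and its only factors are $0$ and $H$. This property is preserved by similarity and by change of sign.

\begin{proposition}\label{prop:aniso}
Let $P_1,\dots,P_n$ be primes such that $P_i$ is not similar to $-P_j$ for $i\ne j$. Then $P_1\oplus\dots\oplus P_n$ is anisotropic.
\end{proposition}
\begin{proof}
By induction, $B=P_2\oplus\dots\oplus P_n$ is anisotropic. Suppose that $P_1\oplus B$ has a nonzero neutral subgroup. By Lemma \ref{lem:key}, $-P_1$ is similar to $B|_{N'}$ for some factor $N'$. By Lemma \ref{lem:factor-sum}, $B|_{N'}$ is similar to the sum of some of the $P_j$ with $j\geq2$. Since $-P_1$ is prime, exactly one $P_j$ occurs. This contradicts the hypothesis.
\end{proof}

Every prime is similar to one whose function has mean zero. Choose a set $\mathcal P$ of primes of mean zero that contains one representative for each such prime up to isomorphism and sign. Let $\mathcal P_2\subset\mathcal P$ consist of those with $P\cong-P$.

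\begin{theorem}\label{thm:structure}
The constants and the members of $\mathcal P$ give a decomposition
\[
\cW=\Q\ \oplus\bigoplus_{P\in\mathcal P\setminus\mathcal P_2}\Z\cdot[P]\ \oplus\bigoplus_{P\in\mathcal P_2}(\Z/2)\cdot[P].
\]
\end{theorem}
\begin{proof}
A neutral subgroup of a summand is neutral in the whole sum. So by Lemma \ref{lem:factor}, an anisotropic $d$-function is a sum of a constant and primes of mean zero. Hence the listed elements generate $\cW$. Clearly $2[P]=0$ for $P\in\mathcal P_2$.

Suppose that $c+\sum n_P[P]=0$, with $n_P\in\{0,1\}$ for $P\in\mathcal P_2$. Take the sum of $c$ and of $|n_P|$ copies of $\operatorname{sign}(n_P)P$ for each $P$. It is metabolic, and it is anisotropic by Proposition \ref{prop:aniso}. Therefore $c$ and all the $n_P$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:witt}]
The first assertion has been proved. Torsion elements of $\cW$ have order at most two. So if $Y$ has finite order, then $\bd(Y\#Y)$ is metabolic, and the linking form of $Y$ has order at most two in the Witt group of linking forms.

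For a prime $p\equiv3\pmod4$, the $p$-primary part of that group is $W(\mathbb F_p)\cong\Z/4$. A linking form gives a generator exactly when $p$ divides the order of the underlying group to an odd power; see \cite[Chapter IV]{MH}. Hence each such $p$ divides $|H_1(Y;\Z)|$ to an even power, and this number is a sum of two squares.
\end{proof}

We shall recognize primes with the following observation.

\begin{lemma}\label{lem:prime}
Let $A=(\Z/p,\Z/p,f)$ be anisotropic with $p>1$. If $\hat f(\zeta)\neq0$ for every $p$-th root of unity $\zeta\ne1$, then $A$ is prime.
\end{lemma}
\begin{proof}
If $N$ is a proper nonzero factor, then $f$ is the sum of a function invariant under $N$ and a function invariant under $N^\perp$. So $\hat f$ vanishes at any character that is nontrivial on both subgroups, such as a primitive $p$-th root of unity.
\end{proof}

\section{Spherical manifolds of type $\mathbf C$}\label{sec:lens}
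Following \cite[Definition 2.2]{ACP}, a lens space is \emph{reduced} if it does not bound a rational homology ball and is not of the form $\pm L(m^2n,mnk+1)$ with $n\ge2$, $m>k>0$ and $\gcd(m,k)=1$. We use two results of Aceto, Celoria and Park, both based on \cite{Lis2}.

\begin{theorem}[{\cite[Propositions 2.3, 2.4 and 3.3, Lemma 3.4]{ACP}}]\label{thm:ACP}\leavevmode
\begin{enumerate}
\item Each lens space $L(p,q)$ is rational homology cobordant to $S^3$ or to a reduced lens space whose first homology has order dividing $p$.
\item Let $L$ be reduced, and let $\Lambda_1$ and $\Lambda_2$ be the lattices of the canonical negative definite plumbings bounded by $L$ and $-L$. In any embedding of $\Lambda_1\oplus\Lambda_2$ into the standard negative definite lattice of the same rank, each summand is the orthogonal complement of the other.
\end{enumerate}
\end{theorem}

To pass from correction terms to lattice embeddings, we use a gluing argument in the manner of Greene \cite{Gre}.

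\begin{proposition}\label{prop:lens-prime}
If $L$ is a reduced lens space, then $\bd(L)$ is prime.
\end{proposition}
\begin{proof}
By \eqref{eq:fourier} and Lemma \ref{lem:prime}, it suffices to show that $\bd(L)=(H,S,f)$ is anisotropic. Let $K$ be neutral, and put
\[
M=\{(x,y)\in K^\perp\oplus K^\perp\mid x-y\in K\}.
\]
Then $|M|=|H|$, and the function of $\bd(L\#-L)$ vanishes on the coset
\[
S_M=\{(s,s')\in S_K\times S_K\mid s-s'\in K\}.
\]
In particular $M=M^\perp$. Let $\Lambda=\Lambda_1\oplus\Lambda_2$, of rank $n$, and identify $\Lambda^*/\Lambda$ with $H\oplus H$. The preimage $U\subset\Lambda^*$ of $M$ is a negative definite unimodular lattice.

The characteristic vectors $c$ of $U$ represent a coset of $M$ in $\mathrm{Spin}^c(L\#-L)$. They satisfy $c^2+n\equiv0\pmod8$, so by property (a) the correction terms on this coset are even integers. By \eqref{eq:coset}, the coset is $S_M$. Property (b) now gives $c^2\le-n$ for every characteristic vector $c$ of $U$. By Elkies' theorem \cite{Elk}, this inequality forces $U$ to be the standard lattice.

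Theorem \ref{thm:ACP}(2) therefore gives $U\cap\Lambda_1^*=\Lambda_1$. In other words, $K\oplus0=M\cap(H\oplus0)$ is zero.
\end{proof}

The next statement is a form of the classification of lens spaces by torsion; compare \cite{DW}.

\begin{lemma}\label{lem:lens-distinct}
If $\bd(L(p,q))$ and $\bd(L(p,q'))$ are similar, then $L(p,q)$ and $L(p,q')$ are orientation preserving diffeomorphic.
\end{lemma}
\begin{proof}
Suppose that $\ell_{p,q}(ui+v)=\ell_{p,q'}(i)+c$ for a unit $u$. By \eqref{eq:step}, the form of $\ell_{p,q}$ satisfies $\lambda(1,q)=1/p$. Comparing forms gives $q\equiv u^2q'\pmod p$.

We also have $|\hat\ell_{p,q}(\zeta)|=|\hat\ell_{p,q'}(\zeta^u)|$. By \eqref{eq:fourier} and Lemma \ref{lem:franz}, either $u\equiv\pm1$ or $uq'\equiv\pm1$. Hence $q\equiv q'$ or $qq'\equiv1\pmod p$.
\end{proof}

\section{Spherical manifolds of types $\mathbf T$, $\mathbf O$ and $\mathbf I$}\label{sec:TOI}
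Throughout this section $E\in\cE\setminus\{I_1\}$. The integers $p,q,\epsilon,\alpha,g,m$ are as in \eqref{eq:surgery}, and we write $t=t_{p,q}$ and $\ell=\ell_{p,q}$. Up to sign, $\bd(E)$ is $(\Z/p,\Z/p,t)$.

\subsection{Neutral subgroups}
We first choose a coordinate in which $t$ is a quadratic polynomial plus a bounded term. For $i\in\Z$, define integers $x(i)$ and $j(i)$ by
\[
6i+3-3q=x(i)+j(i)\,p,\qquad |x(i)|<p/2.
\]
The value $|x(i)|=p/2$ cannot arise: if $p$ is even, then $q$ is odd, so $x(i)$ is even while $p/2$ is odd.

Both $x(i)$ and the class of $j(i)$ modulo $6$ depend only on $i$ modulo $p$. Since $g=\gcd(6,p)$ divides $3-3q$, the values of $x$ are exactly the multiples of $g$ in $(-p/2,p/2)$. Let $a\colon\Z/6\to\Z$ take the values $-3,4,1,0,1,4$ at $0,\dots,5$, and put
\[
G(i)=t(i)+\frac{\epsilon\,x(i)^2}{6\alpha p}-\frac{a(j(i))}{6}.
\]

\begin{lemma}\label{lem:chain}
If $|x(i)-\epsilon\alpha|<p/2$, then $x(i+q)=x(i)-\epsilon\alpha$ and $G(i+q)=G(i)$.
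\end{lemma}
\begin{proof}
Since $6q=p-\epsilon\alpha$, we have $x(i+q)=x(i)-\epsilon\alpha$ and $j(i+q)=j(i)+1$.

Next, $p/2=3q+\epsilon\alpha/2$ and $\alpha/2<3$. So for any integer $i$, we have $j(i)\ge0$ exactly when $i\geq0$, and $j(i)\le0$ exactly when $i<q$. As $j(i+p)=j(i)+6$, the range $0\le i<p$ corresponds to $0\le j(i)\le5$. By \eqref{eq:NW}, $t(i)=\ell(i)-2$ if $6\mid j(i)$, and $t(i)=\ell(i)$ otherwise. Consequently
\[
G(i)=\ell(i)+\frac{\epsilon\,x(i)^2}{6\alpha p}-\frac{(j(i)-3)^2}{6}\qquad\text{whenever }0\le j(i)\le6.
\]
We may assume that $0\le i<p$. Write $x=x(i)$ and $j=j(i)$. Then \eqref{eq:step} gives
\[
G(i+q)-G(i)=\frac{2i+1-p}{p}-\frac{2x-\epsilon\alpha}{6p}-\frac{2j-5}{6}.
\]
This is zero, because $2x-\epsilon\alpha=12i+6-(2j+1)p$.
\end{proof}

\begin{proposition}\label{prop:E-prime}
For every $E\in\cE\setminus\{I_1\}$, the $d$-function $\bd(E)$ is prime.
\end{proposition}
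\begin{proof}
Since $6\nmid p$, no $p$-th root of unity is a zero of $z-1+z^{-1}$. By \eqref{eq:fourier} and Lemma \ref{lem:prime}, it remains to show that $t$ is anisotropic.

Let $K$ be a neutral subgroup of order $k>1$. Then $p=k^2n$ for some $n$, and $K=\langle kn\rangle$, $K^\perp=\langle k\rangle$. Moreover $k^2\mid m$, so $k$ is coprime to $6\alpha$. The coset $S_K$ is unique, so it is preserved by the symmetry $i\mapsto q-1-i$ of $t$. Therefore
\[
S_K=\{i\mid 2i+1\equiv q\pmod k\}=\{i\mid k\text{ divides }x(i)\}.
\]
Put $z=9$, $8$ or $5$ according as $E$ is of type $\mathbf T$, $\mathbf O$ or $\mathbf I$. In each case $(z+\alpha n)/2$ is an integer divisible by $g$.

Suppose first that $(k-\alpha)n>z$. Then the two integers
\[
x_0=\epsilon k\,\frac{z+\alpha n}{2},\qquad x_1=\epsilon k\,\frac{z-\alpha n}{2}=x_0-kn\,\epsilon\alpha
\]
lie in $(-p/2,p/2)$. Choose $i$ with $x(i)=x_0$, and put $i'=i+knq$. Then $i\in S_K$ and $i'-i\in K$, so $t(i)=t(i')$. Applying Lemma \ref{lem:chain} $kn$ times gives $x(i')=x_1$ and $G(i')=G(i)$. Since $x_0^2-x_1^2=z\alpha p$, we obtain
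\[
\epsilon z=a(j(i))-a(j(i')).
\]
But the difference of two values of $a$ has absolute value $0$, $1$, $3$, $4$ or $7$. This is a contradiction.

Hence $(k-\alpha)n\le z$. As $n/g$ is an integer coprime to $6\alpha$, the possibilities are:
\begin{itemize}
\item type $\mathbf T$: $(k,n)=(5,3)$, so $E=T_{25}$;
\item type $\mathbf O$: $(k,n)=(5,2)$ or $(7,2)$, so $E=O_{25}$ or $O_{49}$;
\item type $\mathbf I$: $(k,n)=(7,1)$, which gives $I_{49}\notin\cE$.
\end{itemize}
For each of the three remaining manifolds, the table below lists two points of $S_K$ that differ by an element of $K$. The values come from \eqref{eq:recursion} and \eqref{eq:NW}.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{cccrrrr}
E&(p,q)&k&i&\ell_{q,r}(i)&\ell(i)&t(i)\\ \hline
T_{25}&(75,13)&5&6&9/13&1/2&-3/2\\
&&&21&-3/13&1/2&1/2\\ \hline
O_{25}&(50,9)&5&4&8/9&1/4&-7/4\\
&&&14&0&1/4&1/4\\ \hline
O_{49}&(98,17)&7&8&16/17&1/4&-7/4\\
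&&&22&4/17&1/4&1/4\\ \hline
\end{array}
\]
In each case the two values of $t$ differ, so $K$ is not neutral.
\end{proof}

\subsection{Distinguishing the primes}
Different members of $\cE$ have first homology groups of different orders. So we only need to compare $E$ with lens spaces and with $-E$.

\begin{proposition}\label{prop:E-distinct}
Let $E\in\cE\setminus\{I_1\}$.
\begin{enumerate}
\item $\bd(E)$ is not similar to $\pm\bd(L)$ for any lens space $L$.
\item If $E\ne O_1$, then $\bd(E)$ is not similar to $-\bd(E)$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $m>1$ and $\zeta\ne1$ is an $m$-th root of unity, then \eqref{eq:fourier} gives
\begin{equation}\label{eq:abs}
|\hat t(\zeta)|=\frac{2\,|\zeta^{6q}-1|}{|\zeta-1|\,|\zeta^{2q}-1|\,|\zeta^{3q}-1|}.
\end{equation}
All the exponents are units modulo $m$. Since $m$ is coprime to $6$, the residue $6q$ is not $\pm2q$ or $\pm3q$. As $6q\equiv-\epsilon\alpha$, it is $\pm1$ only if $m$ divides $\alpha\pm1$. Thus for $m>1$,
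\begin{equation}\label{eq:nocancel}
6q\not\equiv\pm1,\ \pm2q,\ \pm3q\pmod m\quad\text{unless }E=O_5.
\end{equation}

(1) A similarity up to sign would give $|\hat t(\zeta)|=|\hat\ell_{p,q'}(\zeta^u)|$ for some units $u$ and $q'$, and all $p$-th roots of unity $\zeta\neq1$.

For types $\mathbf T$ and $\mathbf O$, take $\zeta$ of order $3$ and $2$ respectively. The right side is $2/|\zeta-1|^2$, whatever $u$ and $q'$ are. By \eqref{eq:fourier}, the left side is $2$ or $3$ times as large.

For type $\mathbf I$, equation \eqref{eq:abs} and Lemma \ref{lem:franz} show that $(6q,u,uq')$ and $(1,2q,3q)$ agree modulo $m$ up to signs and order. This contradicts \eqref{eq:nocancel}.

(2) Suppose that $t(ui+v)=c-t(i)$ for a unit $u$. Then $u^2\lambda=-\lambda$, so $u^2\equiv-1\pmod p$. This excludes type $\mathbf T$, where $3\mid p$. For the other types, $E\neq O_1$ gives $m>1$, and hence $u\not\equiv\pm1\pmod m$.

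We have $|\hat t(\zeta)|=|\hat t(\zeta^u)|$. By \eqref{eq:abs} and Lemma \ref{lem:franz}, the lists
\[
(6q,\ u,\ 2qu,\ 3qu)\quad\text{and}\quad(6qu,\ 1,\ 2q,\ 3q)
\]
agree modulo $m$ up to signs and order. Since $6q\not\equiv\pm6qu$, statement \eqref{eq:nocancel} forces $E=O_5$. Then $m=5$, $q=1$ and $u\equiv\pm2$. Up to signs the two lists are $(1,2,1,1)$ and $(2,1,2,2)$, which do not agree.
\end{proof}

\section{Relations among spherical manifolds in $\rhcg$}

\subsection{The manifolds $O_1$ and $I_1$}\label{sec:instanton}
The manifold $O_1=-S^3_2(T_{2,3})$ has correction terms $7/4$ and $1/4$, and $d(I_1)=2$. Thus $\bd(O_1)=P\oplus1$ for a prime $P$ of mean zero with $P\cong-P$. It follows that
\[
2[\bd(O_1)]=[\bd(I_1)]\quad\text{in }\cW,
\]
so correction terms do not obstruct $O_1\#O_1\#-I_1$ from bounding a rational homology ball.

We separate $O_1$ from $I_1$ by Chern--Simons invariants, in the spirit of \cite{Fur,FS}. Daemi assigns to each integral homology sphere $Y$ a number $\Gamma_Y(1)\in(0,\infty]$ with the following properties. We write $nY$ for the $n$-fold connected sum.

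\begin{theorem}[{\cite[Theorems 3 and 6]{Dae}}]\label{thm:daemi}\leavevmode
\begin{enumerate}
\item Let $X$ be a cobordism from $Y$ to $Y'$, both integral homology spheres, with $b_1(X)=b^+(X)=0$. Then $\Gamma_{Y'}(1)\le\Gamma_Y(1)-\eta(X)$ for a constant $\eta(X)\ge0$. This constant is positive unless some representation $\pi_1(X)\to SU(2)$ is nontrivial on both $\pi_1(Y)$ and $\pi_1(Y')$.
\item $\Gamma_{nI_1}(1)=1/120$ for every $n\geq1$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:instanton}
The classes $[O_1]$ and $[I_1]$ are linearly independent in $\rhcg$.
\end{proposition}
\begin{proof}
The class $[O_1]$ has infinite order, because the $\Q$-coordinate of $[\bd(O_1)]$ is $1$. So it suffices to exclude a rational homology cobordism $W$ from $nI_1$ to $n'O_1$ with $n\ge1$ and $n'\in\Z$.

Let $V$ be the boundary sum of $[0,1]\times I_1$ with $n-1$ copies of the $E_8$ plumbing, taken along $\{1\}\times I_1$. It is a negative definite cobordism from $I_1$ to $nI_1$. Then
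\[
X=V\cup_{nI_1}W\cup_{n'O_1}(-W)
\]
is also a cobordism from $I_1$ to $nI_1$, and $b_1(X)=b^+(X)=0$. By Theorem \ref{thm:daemi}, $\eta(X)=0$. Hence $X$ carries a flat $SU(2)$ connection that is nontrivial on the incoming boundary $I_1$.

This connection is flat on $V\cup W$, so its restrictions to $I_1$ and $n'O_1$ have the same Chern--Simons invariant in $\mathbb R/\Z$. On $I_1$ the invariant is $\pm1/120$ or $\pm49/120$ \cite{FS}. On $O_1$, any flat connection becomes trivial on the 48-fold cover $S^3$, so its invariant is annihilated by $48$. By additivity the same holds on $n'O_1$. But $48$ annihilates neither $1/120$ nor $49/120$.
\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem \ref{thm:group}]
Let $\mathcal B$ consist of one reduced lens space from each unoriented diffeomorphism class, together with the members of $\cE\setminus\{O_1,I_1\}$. By Proposition \ref{prop:known} and Theorem \ref{thm:ACP}(1), the lens spaces in $\mathcal B$ generate $\cL$, and $\mathcal B\cup\{O_1,I_1\}$ generates $\cS$.

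By Propositions \ref{prop:lens-prime} and \ref{prop:E-prime}, each $Y\in\mathcal B\cup\{O_1\}$ gives a prime $\bd(Y)$. By Lemma \ref{lem:lens-distinct} and Proposition \ref{prop:E-distinct}, these primes correspond to different summands in Theorem \ref{thm:structure}.

For $Y\in\mathcal B$, let $\pi_Y$ be the homomorphism from $\rhcg$ to $\Z$ or $\Z/2$ given by the corresponding coordinate, with the sign chosen so that $\pi_Y([Y])=1$. It vanishes on the other members of $\mathcal B$, on $O_1$, and on $I_1$. By the same two results, its target is $\Z/2$ only if $Y$ is a lens space with $Y\cong-Y$, and then $2[Y]=0$. Thus for every subset $\mathcal B'\subset\mathcal B$, the finite sum
\begin{equation}\label{eq:retract}
\rho_{\mathcal B'}(\xi)=\sum_{Y\in\mathcal B'}\pi_Y(\xi)\,[Y]
\end{equation}
defines a retraction of $\rhcg$ onto the subgroup generated by $\mathcal B'$. This proves the assertions about direct summands.

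Now suppose that $\xi+\sum_{E\in\cE}n_E[E]=0$ with $\xi\in\cL$. Applying $\pi_E$ gives $n_E=0$ for $E\ne O_1,I_1$. Applying $\rho_{\mathcal B}$ then gives $\xi=0$. Finally, $n_{O_1}=n_{I_1}=0$ by Proposition \ref{prop:instanton}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:known}, $[Y]=[L_Y]+\sum_{E\in\cE}n_E[E]$, where $n_E$ is the number of summands $E$ minus the number of summands $-E$. By Theorem \ref{thm:group}, this class vanishes exactly when $[L_Y]=0$ and every $n_E$ is zero.
\end{proof}

\subsection{Concordance of knots with spherical branched covers}
Double branched covers define a homomorphism $\beta\colon\mathcal C\to\rhcg$. Its restriction to the subgroup generated by 2-bridge knots is an isomorphism onto the subgroup $\cL_{\rm odd}$ generated by the $L(p,q)$ with $p$ odd \cite[Proposition 2.7]{ACP}.

\begin{proof}[Proof of Corollary \ref{cor:slice}]
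Only the ``if'' direction needs proof. The double branched cover of a knot has first homology of odd order, so only types $\mathbf C$, $\mathbf T$ and $\mathbf I$ occur. A Montesinos knot with a cover of type $\mathbf T$ or $\mathbf I$ is determined by that cover \cite[Section 6.5]{CP}. It has tunnel number one \cite{MSY}, and so it is invertible.

By Theorem \ref{thm:main}, the summands of $K$ with covers $\pm E$, $E\in\cE$, therefore cancel in pairs in $\mathcal C$. The knots with covers $\pm I_{49}$ are ribbon \cite[Proposition 5.3]{CP}.

A knot with cover $\pm T_{3n}$ is the numerator closure of a tangle sum $R+\frac13+(-\frac13)$, with $R$ rational. We use the standard ribbon move for complementary legs; compare \cite{Lec}. Attach a band joining the two upper ends of the tangle $\frac13+(-\frac13)$. The numerator closure of this tangle is a two-component unlink. So the move produces the split union of an unknot with the numerator closure of $R$, which is a 2-bridge knot or an unknot.

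Hence $K$ is concordant to a sum of 2-bridge knots. This sum lies in the kernel of $\beta$, and so it is slice.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:summand}]
By Theorem \ref{thm:ACP}(1), $\cL_{\rm odd}$ is generated by a subset $\mathcal B'\subset\mathcal B$. Compose $\beta$, the map $\rho_{\mathcal B'}$ of \eqref{eq:retract}, and the inverse of the isomorphism above. The result is a retraction of $\mathcal C$ onto the subgroup generated by 2-bridge knots. The second assertion is Theorem \ref{thm:witt} applied to $\Sigma(K)$, since $\det K=|H_1(\Sigma(K);\Z)|$.
\end{proof}

The arguments above show that the kernel of $\cS\to\cW$ is the infinite cyclic group generated by $2[O_1]-[I_1]$. Proposition \ref{prop:instanton} detects this class, but not by a homomorphism to $\Z$. We therefore leave the following open.

\begin{question}
Is the whole group $\cS$ a direct summand of $\rhcg$?
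\end{question}

\begin{remark}
Theorem \ref{thm:witt} does not prove the conjecture, recalled in \cite{CP}, that all torsion in $\rhcg$ has order two. It shows that twice any torsion element passes the correction term obstruction.
\end{remark}

\end{document}
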